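# Ordinal Minimum Spanning Trees Have Constant Metric Distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ points in an unknown metric space ranks the other points by distance. From the rankings alone, we must choose a short spanning tree. The best known approximation guarantee (the *distortion*) was $O(\log n)$, and the best known lower bound was $3/2$, for deterministic algorithms. We prove that a deterministic polynomial-time algorithm has distortion at most $12$ in every metric space. We also raise the lower bound to $5/3$ and extend it to randomized algorithms.

## 1. Introduction

Let $V$ be a set of $n\ge2$ points with an unknown metric $d$. Distinct points may be at distance zero. An *edge* is an unordered pair of distinct points. We write $d(H)$ for the total length of the edges of a graph $H$, and $\operatorname{mst}(d)$ for the minimum length of a spanning tree.

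A *profile* gives, for each $x\in V$, a strict ranking of $V\setminus\{x\}$. The metric $d$ is *consistent* with the profile if $d(x,y)\le d(x,z)$ whenever $x$ ranks $y$ before $z$. An *ordinal algorithm* sees only the profile and outputs a spanning tree $T$. It has *distortion at most $C$* if $d(T)\le C\operatorname{mst}(d)$ for every profile and every consistent metric. For randomized algorithms, $d(T)$ is replaced by its expectation.

### Previous results

Ghassemi, Seddighin and Seddighin [1] introduced this problem and proved the following bounds, which to our knowledge were the best known.

- Distortion $O(\log n)$ is achievable in general metrics. As they note, this also follows from the analysis of the nearest-neighbor tour by Rosenkrantz, Stearns and Lewis [2].
- No deterministic algorithm has distortion less than $3/2$.
- A Kruskal-type algorithm has distortion $2^{O(D)}$ in metrics of doubling dimension $D$.
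- Distortion $1$ is achievable for tree metrics realized on $V$.
- Distortion $2\log_2^*n-1$ is achievable in general metrics if the algorithm may also make fewer than $n$ queries, each comparing the lengths of two arbitrary edges.

Their main open problem is to close the gap between the constant lower bound and the logarithmic upper bound. They also ask whether $o(n)$ queries suffice for constant distortion, and whether the dependence on $D$ can be improved.

Constant distortion was known for several *maximization* problems, including maximum spanning tree and maximum traveling salesman [3, 4]. In contrast, minimum-cost bipartite matching with one-sided rankings has distortion $\Omega(\log n)$ [5].

### New results

**Theorem 1.** There is a deterministic polynomial-time ordinal algorithm for minimum spanning tree with distortion at most $12$ on all finite metrics.

**Theorem 2.** For every $h\ge1$, every randomized ordinal algorithm has distortion at least $\frac53\cdot\frac{h}{h+1}$ on instances with $2^h$ points.

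Thus the optimal deterministic and randomized distortions both lie in $[5/3,\,12]$. This settles the order of growth, although the exact constants remain open. Theorem 1 also answers the other two questions: constant distortion needs neither queries nor a bound on the dimension.

**Corollary 3.** The minimum metric traveling salesman and Steiner tree problems have deterministic ordinal algorithms with distortion at most $24$.

*Proof.* Visiting the vertices of $T$ in depth-first order gives a tour of length at most $2d(T)\le24\operatorname{mst}(d)$, and every tour has length at least $\operatorname{mst}(d)$. For Steiner tree, run the algorithm on the terminals alone. Their minimum spanning tree is at most twice as long as an optimal Steiner tree. ∎

### Ideas and credit

The algorithm in Theorem 1 is the one used in [1] for doubling metrics. What is new is its analysis, which has three steps.

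1. Any $k$ output edges yield $k$ edge-disjoint *escape paths* in any tree containing their endpoints.
2. An escape path for an output edge of length about $r$ either is much longer than $r$, or contains edges of length comparable to $r$ that can pay for it.
3. If the tree connecting the endpoints at scale $r$ has many very long unbranched paths, then we can either avoid those paths or replace them by output edges. Replacements decrease a potential that starts at no more than $\operatorname{mst}(d)$.

Step 2 uses walks with strictly decreasing step lengths, familiar as descending chains in continuum percolation [6]. A potential that decreases across scales is an idea from the analysis of light spanners [7, 8]. Exchanging a path for an edge is a standard move in local search for Steiner problems; see [9]. The lower bound builds on the four-point example and binary hierarchy of [1], with a different distance function. All proofs below are self-contained.

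## 2. The algorithm

A total order $\prec$ on the edges is *locally monotone* for $d$ if, for all distinct $x,y,z$,
$$
d(x,z)<d(x,y)\quad\Longrightarrow\quad xz\prec xy. \tag{1}
$$

Following [1], we compute such an order from the profile. Form a directed graph whose nodes are the edges, with an arc $xz\to xy$ whenever $x$ ranks $z$ before $y$. Order its strongly connected components topologically, and order the nodes inside each component by a fixed rule.

For any consistent metric, length is nondecreasing along arcs, so it is constant on each strongly connected component. If $d(x,z)<d(x,y)$, then the arc $xz\to xy$ is present and joins different components. Hence (1) holds for every consistent metric.

The algorithm now runs Kruskal's procedure: it scans the edges in the order $\prec$ and keeps each edge that creates no cycle. Theorem 1 follows from the next statement.

**Theorem 4.** If $\prec$ is locally monotone for a metric $d$, then the tree $T$ produced by Kruskal's procedure satisfies $d(T)\le12\operatorname{mst}(d)$.

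## 3. Proof of the upper bound

Fix $d$, $\prec$ and $T$, and let $M$ be a minimum spanning tree for $d$. Write $t_+=\max\{t,0\}$, and set
$$
K=2000,\qquad \varepsilon=3/K.
$$

### 3.1 Packing escape paths

For $e\in T$ and an endpoint $u$ of $e$, let $A(e,u)$ be the component containing $u$ in the graph of all edges preceding $e$. This is also the component of $u$ in Kruskal's forest just before $e$ is added.

An *escape path for $e$* is a simple path $x_0,\ldots,x_m$ such that $x_0$ is an endpoint of $e$ and
$$
x_0,\ldots,x_{m-1}\in A(e,x_0),\qquad x_m\notin A(e,x_0).
$$

**Lemma 5.** Let $E\subseteq T$, and let $Q$ be any tree on a subset of $V$ that contains all endpoints of $E$. Then $Q$ contains $|E|$ edge-disjoint paths, each of which is an escape path for some edge of $E$.

*Proof.* Assume $E\ne\emptyset$. For $e\in E$ and an endpoint $u$ of $e$, call $(e,u)$ *fresh* if $A(e,u)$ contains no edge of $E$ that precedes $e$.

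The sets $A(e,u)$ of distinct fresh pairs are disjoint. For the two endpoints of one edge, this holds because the edge creates no cycle. If $e\prec e'$ and $A(e,u)$ meets $A(e',u')$, then $A(e',u')$ contains both endpoints of $e$, so $(e',u')$ is not fresh.

Next, there are at least $|E|+1$ fresh pairs. During Kruskal's procedure, count the components that contain an already added edge of $E$. This count starts at $0$ and ends at $1$. Adding an edge $e\in E$ with $j_e$ fresh endpoints changes the count by $j_e-1$. Adding any other edge cannot increase it. Therefore $\sum_{e\in E}(j_e-1)\ge1$.

Root $Q$ arbitrarily. At most one fresh pair has the root in its set. For every other fresh pair $(e,u)$, follow $Q$ from $u$ toward the root until the first vertex outside $A(e,u)$. This is an escape path, and each of its edges has its child endpoint in $A(e,u)$. Since these sets are disjoint, the paths are edge-disjoint. ∎

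### 3.2 The cost of escaping

For $r>0$ and $\delta\ge0$, define the *charge at scale $r$* of an edge of length $\delta$ by
$$
\psi_r(\delta)=\min\left\{\frac{5r}{6},\ \Big(\delta-\frac rK\Big)_+ +\Big(\delta-\frac r6\Big)_+\right\}.
$$
Edges of length at most $r/K$ have charge zero.

**Lemma 6.** If $P$ is an escape path for an edge $e\in T$ with $d(e)\ge r>0$, then
$$
\frac{5r}{6}\le\sum_{g\in P}\psi_r(d(g))+\varepsilon\big(r+d(P)\big).
$$

*Proof.* Write $P=(x_0,\ldots,x_m)$ and $A=A(e,x_0)$. Call $b>0$ a *budget at* $x\in A$ if some edge $xy\preceq e$ has length at least $b$. In particular, $r$ is a budget at $x_0$.

Suppose $b$ is a budget at $x$, and $z\ne x$ satisfies $d(x,z)<b$. By (1), $xz\prec e$. Hence $z\in A$, and $d(x,z)$ is a budget at $z$ if it is positive. In particular, every point outside $A$ is at distance at least $b$ from $x$.

*A walk with decreasing budgets.* Start at $x_0$ with budget $r$. When at $x_i$ with budget $b$, let $j\ge i$ be the least index such that
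$$
d(x_i,x_{j+1})\ge b.
$$
This index exists because $x_m\notin A$. *Mark* the edge $x_jx_{j+1}$, and let $\delta$ be its length.

- If $b\le2\delta$, set $b'=0$ and stop.
- Otherwise set $b'=d(x_i,x_j)$. The choice of $j$ and the triangle inequality give $b>b'\ge b-\delta>\delta$. Thus $j>i$, and $b'$ is a budget at $x_j$. Continue from $x_j$ with budget $b'$.

The walk advances at every nonfinal step, so it stops. After a nonfinal step we have $d(x_j,x_{j+1})<b'$, so the next marked edge lies strictly later on $P$. Hence no edge is marked twice.

Each budget after the first is the distance between the ends of a subpath of $P$, and these subpaths are edge-disjoint. The budgets therefore sum to at most $r+d(P)$.

*Accounting.* Let
$$
f(b)=\int_0^b\min\{1,3t/r\}\,dt=
\begin{cases}
3b^2/(2r),& b\le r/3,\\
b-r/6,& b\ge r/3.
\end{cases}
$$
We claim that every step satisfies
$$
f(b)-f(b')\le\delta\min\{1,3b/r\}+(\delta-r/6)_+. \tag{2}
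$$
In a nonfinal step, $b-b'\le\delta$, and $f'\le\min\{1,3b/r\}$ on $[b',b]$. In the final step, $b'=0$ and $b\le2\delta$. If $b\le r/3$, then $f(b)=(b/2)(3b/r)\le\delta\cdot3b/r$. If $b>r/3$, then $f(b)=b-r/6\le\delta+(\delta-r/6)$. This proves (2).

Since $\delta\le(\delta-r/K)_++r/K$, we have
$$
\delta\min\{1,3b/r\}\le(\delta-r/K)_++\varepsilon b.
$$
Also $f(b)-f(b')\le f(r)=5r/6$. Together with (2), these bounds give
$$
f(b)-f(b')\le\psi_r(\delta)+\varepsilon b.
$$
Sum over all steps. The left sides telescope to $f(r)=5r/6$, which proves the lemma. ∎

The total charge of an edge over all scales is proportional to its length.

**Lemma 7.** For every $\delta\ge0$,
$$
\int_0^\infty\psi_r(\delta)\,\frac{dr}{r}\le\Big(\ln\frac{3K}{2}+\frac2K\Big)\delta.
$$

*Proof.* The case $\delta=0$ is trivial, so by scaling assume $\delta=1$. Use the first term of the minimum for $r\le2$ and the second for $r>2$. The integral is at most
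$$
\frac53+\int_2^K\Big(\frac1r-\frac1K\Big)dr+\int_2^6\Big(\frac1r-\frac16\Big)dr
=\frac53+\Big(\ln\frac K2-1+\frac2K\Big)+\Big(\ln3-\frac23\Big).
$$
This equals $\ln(3K/2)+2/K$. ∎

### 3.3 A potential across scales

Let $N(r)$ be the number of edges of $T$ longer than $r$, and let $Z(r)$ be the set of their endpoints. Then
$$
|Z(r)|\le2N(r),\qquad \int_0^\infty N(r)\,dr=d(T).
$$

Call an edge *$r$-admissible* if it belongs to $M$ or has length at most $r/K$. Let $\Phi(r)$ be the minimum length of a tree that contains $Z(r)$ and uses only $r$-admissible edges. The tree may use other points of $V$. Put $\Phi(r)=0$ if $Z(r)$ is empty.

The tree $M$ is always feasible. As $r$ grows, $Z(r)$ shrinks and more edges become admissible. Hence $\Phi$ is nonincreasing and $0\le\Phi\le d(M)$. Define
$$
\Gamma(r)=\sum_{g\in M}\psi_r(d(g)),\qquad
\Delta(r)=\Phi(r)-\Phi(36Kr)\ge0.
$$

**Lemma 8.** For every $r>0$,
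$$
\Big(\frac56-55\varepsilon\Big)N(r)-\frac5{144}\int_{12}^{36}N(tr)\,dt
\ \le\ \frac{\Gamma(r)}r+\frac5{144}\cdot\frac{\Delta(r)}r. \tag{3}
$$

*Proof.* If $N(r)=0$, the left side is zero. Otherwise let $F$ attain $\Phi(r)$, pruned so that all its leaves lie in $Z(r)$.

Call a vertex of $F$ *key* if it lies in $Z(r)$ or has degree at least three. The key vertices divide $F$ into paths, which we call *segments*. A tree has fewer vertices of degree at least three than leaves. Thus there are at most $2|Z(r)|$ key vertices, and
$$
F\text{ has at most }4N(r)\text{ segments.} \tag{4}
$$

*Step 1: replacing segments by edges of $T$.* Let $H$ be the tree on the key vertices whose edges are the segments, weighted by their total lengths. Form a multigraph $H^+$ by adding to $H$ all edges of $T$ with length in $(r,36r]$. Their endpoints lie in $Z(r)$, so they are key.

For a weighted multigraph $G$, let $c_G(y)$ be the number of components that remain after deleting all edges of weight greater than $y$. If $G$ is connected, a minimum spanning tree of $G$ has exactly $c_G(y)-1$ edges of weight greater than $y$. Its weight is therefore $\int_0^\infty(c_G(y)-1)\,dy$. Set
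$$
\kappa(y)=c_H(y)-c_{H^+}(y)\ge0.
$$
Then $\int_0^\infty\kappa(y)\,dy$ equals $\Phi(r)$ minus the weight of a minimum spanning tree of $H^+$.

Expand the segments in that spanning tree back into paths. The result is connected and contains $Z(r)\supseteq Z(36Kr)$. Each of its edges lies in $M$ or has length at most $36r$, so it is $36Kr$-admissible. The total length is thus at least $\Phi(36Kr)$, and
$$
\int_0^\infty\kappa(y)\,dy\le\Delta(r). \tag{5}
$$

*Step 2: escape paths within short segments.* Fix $y\in[12r,36r]$. Let $E_y$ be the set of edges of $T$ with length in $(r,y]$, so that $|E_y|=N(r)-N(y)$. Let $F_y\subseteq F$ be the forest consisting of the key vertices and the segments of length at most $y$.

Adding all of $E_y$ to $F_y$ reduces the number of components by exactly $\kappa(y)$. We can therefore add just $\kappa(y)$ edges of $E_y$ and obtain a forest in which the two endpoints of every edge of $E_y$ are connected.

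Apply Lemma 5 to each tree of this forest, with the edges of $E_y$ whose endpoints it contains. This gives $|E_y|$ edge-disjoint escape paths in total. At most $\kappa(y)$ of them use an added edge, so we can select $|E_y|-\kappa(y)$ of them that lie in $F_y$.

Sum Lemma 6 over the selected paths. There are at most $N(r)$ of them, and their total length is at most $d(F_y)$. Edges of $F$ outside $M$ have length at most $r/K$ and hence charge zero, so the total charge is at most $\Gamma(r)$. We obtain
$$
\frac{5r}6\big(N(r)-N(y)-\kappa(y)\big)
\le\Gamma(r)+\varepsilon\big(rN(r)+d(F_y)\big). \tag{6}
$$

*Step 3: averaging.* Choose $y$ uniformly from $[12r,36r]$. By (5),
$$
\mathbb E\,\kappa(y)\le\frac{\Delta(r)}{24r}.
$$
A segment of length $\ell$ contributes $\ell\Pr[y\ge\ell]$ to $\mathbb E\,d(F_y)$. This is zero if $\ell>36r$, and otherwise it is at most
$$
\frac{\ell(36r-\ell)}{24r}\le\frac{27}{2}r.
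$$
By (4), $\mathbb E\,d(F_y)\le54rN(r)$. Finally, $\mathbb E\,N(y)=\frac1{24}\int_{12}^{36}N(tr)\,dt$. Taking expectations in (6) and dividing by $r$ gives (3). ∎

### 3.4 Proof of Theorem 4

Integrate (3) over $r\in(0,\infty)$. Since $\int_0^\infty N(tr)\,dr=d(T)/t$, the left side integrates to
$$
\Big(\frac56-55\varepsilon-\frac5{144}\ln3\Big)d(T).
$$

Lemma 7 bounds the integral of $\Gamma(r)/r$. For the last term, put $L=36K$. For all $0<a<b$,
$$
\int_a^b\Delta(r)\frac{dr}r
=\int_a^{La}\Phi(r)\frac{dr}r-\int_b^{Lb}\Phi(r)\frac{dr}r
\le d(M)\ln L.
$$
As $\Delta\ge0$, the same bound holds for the integral over $(0,\infty)$. Substituting $K=2000$ gives
$$
\Big(\frac56-\frac{165}{2000}-\frac5{144}\ln3\Big)d(T)
\le\Big(\ln3000+\frac1{1000}+\frac5{144}\ln72000\Big)d(M).
$$

We have $\ln3<1.1$, $\ln3000<8.01$ and $\ln72000<11.2$. So the coefficient on the left exceeds $0.71$, and the coefficient on the right is less than $8.4$. Since $8.4/0.71<12$, we conclude that $d(T)\le12\,d(M)$. This proves Theorems 4 and 1. ∎

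## 4. Proof of the lower bound

We construct a family of metrics that share one profile. Each has a short spanning tree, but every fixed tree is long on average over the family.

### 4.1 The construction

Let $V=\{0,1\}^h$. For binary strings $a,b$ of equal length, let $\lambda(a,b)$ be the largest index at which they differ, with $\lambda(a,a)=0$. We call $\lambda(a,b)$ the *level* of the edge $ab$. The function $\lambda$ is an ultrametric: among the three values on any triple, the largest two are equal. Write $a_{<\ell}=(a_1,\ldots,a_{\ell-1})$.

Set $D_0=0$, and for $i\ge1$ set
$$
D_i=2^{i-1},\qquad c_i=D_i-D_{i-1}.
$$
Thus $c_1=1$, and $c_i=D_{i-1}$ for $i\ge2$.

Fix a hidden string $s\in\{0,1\}^h$. Let $z^1$ be the empty string, and for $2\le\ell\le h$ let
$$
z^\ell=(s_1,\ldots,s_{\ell-2},\,1-s_{\ell-1}).
$$
Define $p_\ell(a)=\lambda(a_{<\ell},z^\ell)\in\{0,\ldots,\ell-1\}$. Put $d_s(a,a)=0$, and for an edge $ab$ of level $\ell$ put
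$$
d_s(a,b)=c_\ell+\max\{D_{p_\ell(a)},D_{p_\ell(b)}\}.
$$
Every edge $ab$ of level $\ell$ then satisfies
$$
D_{\ell-1}\le c_\ell\le d_s(a,b)\le D_\ell. \tag{7}
$$

**Lemma 9.** Each $d_s$ is a metric.

*Proof.* Only the triangle inequality needs proof. We first show that if $1\le\lambda(a,a')=i<\ell$, then
$$
|D_{p_\ell(a)}-D_{p_\ell(a')}|\le d_s(a,a'). \tag{8}
$$
We may assume $p_\ell(a)<p_\ell(a')$. The ultrametric property then gives $p_\ell(a')=i$.

If $p_\ell(a)=i-1$, the left side of (8) is $c_i$, and (7) applies. Otherwise $p_\ell(a)\le i-2$. Then $1\le i-1\le\ell-2$ and
$$
a_{i-1}=z^\ell_{i-1}=s_{i-1}\ne z^i_{i-1}.
$$
Hence $p_i(a)=i-1$, so $d_s(a,a')=c_i+D_{i-1}=D_i$. This proves (8).

Now take three distinct points, and let $\ell$ be the largest index at which they do not all agree. Name them $a,a',b$ so that $\lambda(a,a')<\ell=\lambda(a,b)=\lambda(a',b)$. By (7), $d_s(a,a')$ is at most each of the other two distances. By (8),
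$$
|d_s(a,b)-d_s(a',b)|\le|D_{p_\ell(a)}-D_{p_\ell(a')}|\le d_s(a,a').
$$
All three triangle inequalities follow. ∎

**Lemma 10.** All the metrics $d_s$ are consistent with a single profile.

*Proof.* Let each $a$ rank the other points $b$ in increasing order of
$$
\rho(a,b)=\sum_{i:\,a_i\ne b_i}2^i.
$$
This ranking is strict and does not depend on $s$. It lists lower levels first, which is consistent with $d_s$ by (7). Within level $\ell$, it lists points in nondecreasing order of $\lambda(a_{<\ell},b_{<\ell})$. By the ultrametric property,
$$
\max\{p_\ell(a),p_\ell(b)\}=\max\{p_\ell(a),\lambda(a_{<\ell},b_{<\ell})\}.
$$
So $d_s(a,b)$ is nondecreasing along the ranking within each level as well. ∎

### 4.2 Proof of Theorem 2

*The optimum.* For each $\ell$ and each of the $2^{h-\ell}$ settings of the coordinates above $\ell$, join the two points with that setting whose first $\ell-1$ coordinates equal $z^\ell$. This edge has length $c_\ell$. By induction on $\ell$, the chosen edges of level at most $\ell$ connect all points that agree above $\ell$. The chosen edges therefore connect $V$, and for every $s$,
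$$
\operatorname{mst}(d_s)\le\sum_{\ell=1}^h2^{h-\ell}c_\ell=(h+1)2^{h-2}. \tag{9}
$$

*A fixed edge.* Choose $s$ uniformly at random. Then $z^\ell$ is uniform in $\{0,1\}^{\ell-1}$. For every point $a$ and every $1\le j\le\ell-1$, we have $\Pr[p_\ell(a)=j]=2^{j-\ell}$. Hence every edge of level $\ell$ has expected length at least
$$
\mu_\ell:=c_\ell+\sum_{j=1}^{\ell-1}2^{j-\ell}2^{j-1}
=c_\ell+\frac{2^{\ell-1}-2^{1-\ell}}3.
$$
With $\mu_0=0$, this sequence is increasing.

*A fixed tree.* Partition $V$ into $2^{h-\ell+1}$ classes according to coordinates $\ell,\ldots,h$. A spanning tree $S$ must connect these classes, so it has at least $2^{h-\ell+1}-1$ edges of level at least $\ell$. Therefore
$$
\begin{aligned}
\mathbb E_s\,d_s(S)
&\ge\sum_{\ell=1}^h(\mu_\ell-\mu_{\ell-1})(2^{h-\ell+1}-1)
=\sum_{\ell=1}^h2^{h-\ell}\mu_\ell\\
&=2^{h-2}\Big(h+1+\frac{2h}3-\frac83\sum_{\ell=1}^h4^{-\ell}\Big)
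\ \ge\ \frac{5h}3\,2^{h-2},
\end{aligned}\tag{10}
$$
where the last step uses $\sum_{\ell\ge1}4^{-\ell}=1/3$.

*A randomized algorithm.* On the profile of Lemma 10, the algorithm's output distribution does not depend on $s$. Averaging (10) over that distribution shows that, for some $s$, the expected length of the output under $d_s$ is at least $\frac{5h}{3}2^{h-2}$. By (9), the distortion is at least $\frac53\cdot\frac h{h+1}$. ∎

The lower bound does not depend on ties. For $\eta>0$, the metrics $d_s+\eta\rho$ induce the same profile with strict inequalities, and all tree lengths converge to the ones above as $\eta\to0$.
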